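# Diploid populations conditioned on survival: quasi-stationarity and the time range of the diffusion approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a diploid birth-and-death population with Mendelian reproduction, any number of alleles at one locus, and interactions that need not be symmetric. When individual birth and death rates are of order $K\to\infty$, it converges on bounded time intervals to a Wright–Fisher diffusion with varying size. We determine the law of the birth-and-death process conditioned on non-extinction when $K$ and the time $t$ tend to infinity in an arbitrary way. For all $t=o(K)$, the diffusion gives the correct conditioned law, and the correct survival probability up to a factor $1+o(1)$. This range is optimal, even when the limiting diffusion is neutral. The conditioned laws remain close for all later times unless several minimal sets of alleles tie for the smallest decay rate. For the diffusion itself, we find all quasi-stationary distributions, the Yaglom limit from every initial law, and a necessary and sufficient condition for the coexistence of alleles.

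## 1 Introduction

Coron (2013) proved two theorems about a diploid population with two alleles whose birth and death rates are of order $K$. On bounded time intervals, the population reaches Hardy–Weinberg proportions and its allele numbers converge to a diffusion (her Theorem 3.3). If the interaction matrix is symmetric, this diffusion has a limiting law conditionally on non-extinction (her Theorem 4.9). The second proof uses the spectral method of Cattiaux et al. (2009) and Cattiaux and Méléard (2010), and the coexistence of alleles is explored by simulation.

In these results $K$ tends to infinity before $t$ does. Survival until time $t$ is exponentially unlikely, so they do not describe a finite population that has survived for a long time. Our aim is to describe such a population, with any number of alleles and without symmetry.

Several related results have appeared since. Coron, Méléard and Villemonais (2019) derived the multi-allelic diffusion and studied the order in which alleles are lost. Non-reversible diffusions killed at the first loss of a type were treated by Champagnat and Villemonais (2021, 2023) and Hening et al. (2021). For a fixed reducible process, the way the communication classes combine, with polynomial corrections at ties, is described by van Doorn and Pollett (2009) and Champagnat and Villemonais (2022). Our statements about the diffusion alone follow the pattern of these works. Our main contribution is the passage to finite populations. Chazottes, Collet and Méléard (2019) study such a passage when the limit is deterministic, and Rudolf and Wang (2021) study self-adjoint perturbations of killed diffusions. Neither setting contains the present one.

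Section 2 presents the model. In Section 3 we couple two populations gene by gene and obtain continuity in total variation, uniformly in $K$ and up to the boundary. In Section 4 we deduce a spectral gap that is uniform in $K$, and then an asymptotic formula valid jointly in $K$ and $t$ (Theorem 4.2). In Section 5 we show that the decay rates of the population and of the diffusion differ by $O(1/K)$. This gives our main result, Theorem 5.2: the conditioned diffusion approximation always holds for $t=o(K)$, and it holds uniformly in time in the absence of ties. Section 6 gives explicit conditions for and against coexistence, and shows that both $O(1/K)$ and $o(K)$ are optimal. It also shows that the Yaglom limit can depend on the starting point, which corrects one assertion of Coron's Theorem 4.9(ii). A regularity estimate is proved in Appendix A.

## 2 Model and diffusion limit

### 2.1 Model

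The alleles are the elements of $[L]=\{1,\dots,L\}$. A genotype is an unordered pair $g=ij$, and $\mathcal G$ is the set of genotypes. A state is a vector $z\in S=\mathbb R_+^{\mathcal G}$, where $Kz_g$ is the number of individuals of genotype $g$. Put $S^*=S\setminus\{0\}$. With $v_{ij}=(e_i+e_j)/2$ and $|\cdot|$ the $\ell^1$ norm, we always write
$$u=\pi z=\sum_g z_gv_g,\qquad n=|z|=|u|,\qquad x=u/n .$$
Thus $n$ is the rescaled size and $x$ is the vector of allele proportions. The Hardy–Weinberg state associated with $u$ is given by
$$H_{ii}(u)=nx_i^2,\qquad H_{ij}(u)=2nx_ix_j\quad(i\ne j),\qquad H(0)=0 .$$
The deviation $y=z-H(\pi z)$ satisfies $\pi y=0$.

Fix $\gamma>0$ and real numbers $\beta_g,\delta_g,\alpha_{g'g}$, and set $(\alpha z)_g=\sum_{g'}\alpha_{g'g}z_{g'}$. For large $K$, the process $Z^K$ jumps from $z$ to $z+e_g/K$ and to $z-e_g/K$ at the respective rates
$$b_g=K(\gamma K+\beta_g)H_g(u),\qquad d_g=Kz_g\big(\gamma K+\delta_g+(\alpha z)_g\big)^+ .$$
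Its generator is denoted by $\mathcal L^K$. For $L=2$ this is the model of Coron (2013). For finite populations we use her hypothesis
$$z\cdot\alpha z>0\quad\text{for all }z\in S^*. \tag{H1}$$
For the diffusion a weaker one is enough:
$$H(u)\cdot\alpha H(u)>0\quad\text{for all }u\in\mathbb R_+^L\setminus\{0\}. \tag{H0}$$
We make no moment assumption on the initial state.

For $I\subset[L]$, let $E_I=\{u:\ u_i>0\iff i\in I\}$ and $S_I=\pi^{-1}(E_I)$. We call these sets faces and write $\mathbf 1_I$ for the indicator of $S_I$. A lost allele never reappears.

The symbol $\|\cdot\|$ denotes the supremum norm of a function, the total variation norm of a measure, or the corresponding operator norm. Constants $c,C$ never depend on $K$.

### 2.2 Convergence on bounded time intervals

Let $\partial_g=v_g\cdot\nabla$ and $\rho_g(u)=\beta_g-\delta_g-(\alpha H(u))_g$. The limiting diffusion $U$ on $\mathbb R_+^L$ has generator
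$$\mathcal L=\sum_gH_g(u)\big(\gamma\,\partial_g^2+\rho_g\,\partial_g\big)
=\gamma n\,\partial_n^2+n\bar\rho\,\partial_n+\frac{\gamma}{2n}A+B. \tag{2.1}$$
Here $\rho_i=\sum_jx_j\rho_{ij}$, $\bar\rho=\sum_ix_i\rho_i$, and
$$a_{ij}=x_i(\mathbf 1_{i=j}-x_j),\qquad A=\sum_{i,j}a_{ij}\partial_{x_i}\partial_{x_j},\qquad B=\sum_{i,j}a_{ij}\rho_j\partial_{x_i}.$$

Under (H0), or if $\alpha=0$, the martingale problem is well posed. Indeed, $\mathcal L$ is elliptic with smooth coefficients on each $E_I$, and its coefficients are bounded on bounded sets. A coordinate that reaches $0$ stays there, because its drift is $u_i\rho_i$. The bound $\mathcal Ln\le Cn$ excludes explosion. The process is therefore constructed, uniquely in law, one face after another.

Set $Z_t=H(U_t)$. For $z\in S$, let $P_t(z,\cdot)=P^\infty_t(z,\cdot)$ be the law of $Z_t$ when $U_0=\pi z$. Let $P^K_t(z,\cdot)$ be the law of $Z^K_t$ started from $\lceil Kz\rceil/K$. All these kernels act on the same space, and the rounding preserves faces. We identify a function $f$ of $u$ with $f\circ\pi$.

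**Lemma 2.1.** *For $t>0$ and every integer $q\ge1$, $\sup_z P_t^K(n^q)(z)\le C_{q,t}$. This holds for $K=\infty$ under (H0), and uniformly in large $K$ under (H1).*

*Proof.* By homogeneity, (H1) gives $z\cdot\alpha z\ge cn^2$. Hence
$$\sum_g(b_g-d_g)\le K(Cn-cn^2),\qquad \sum_g(b_g+d_g)\le CK^2n(1+n).$$
Taylor's formula gives $\mathcal L^Kn^q\le C-cn^{q+1}$, and (H0) gives the same bound for $\mathcal L$. By Jensen's inequality, the $q$-th moment $\varphi(t)$ satisfies $\varphi'\le C-c\varphi^{1+1/q}$. This bounds $\varphi(t)$ independently of $\varphi(0)$. ∎

We will use two Taylor expansions. Since $b_g-d_g=-\gamma K^2y_g+O(Kn(1+n))$, a function $\psi$ of $z$ satisfies
$$\mathcal L^K\psi=-\gamma K\,y\cdot\nabla\psi+O\Big(n(1+n)\sum_{j=1}^2\sup|D^j\psi|\Big). \tag{2.2}$$
For a function $f$ of $u$ the term of order $K$ vanishes, because $\pi y=0$, and
$$\mathcal L^Kf=\mathcal Lf+\Theta_f+O\Big(\frac{n(1+n)^2}{K}\sum_{j=1}^3\sup|D^jf|\Big). \tag{2.3}$$
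Here $\Theta_f(z)=F(z,u)-F(H(u),u)$, with
$$F(z,u)=\sum_gz_g\Big[\frac\gamma2\partial_g^2f(u)-\big(\delta_g+(\alpha z)_g\big)\partial_gf(u)\Big].$$
The suprema are taken along the possible jumps from $z$. The positive part in $d_g$ matters only if $n\ge cK$. It then changes the first-order term by $O(n^2|Df|)=O(n^3|Df|/K)$, which is included in the error.

The next statement is essentially that of Coron (2013) and Coron, Méléard and Villemonais (2019). We recall the argument.

**Proposition 2.2.** *Assume (H0) or $\alpha=0$. If $\pi Z_0^K\to u$, then $\pi Z^K$ converges in law, in the Skorohod space, to $U$ started from $u$. Moreover $y(Z^K_{t_K})\to0$ in probability whenever $t_K$ is bounded and $Kt_K\to\infty$.*

*Proof.* Let $\tau$ be the first time at which $n\ge R$. The function $\psi=y\cdot y$ is homogeneous of degree two and smooth away from $0$, so its second derivatives are bounded. Also $y\cdot\nabla\psi=2\psi$. By (2.2),
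$$\mathbb E[\psi(Z^K_t);\,t<\tau]\le C_R\big(e^{-2\gamma Kt}+1/K\big).$$
Up to $\tau$, the process $\pi Z^K$ has bounded drift, bounded bracket density and jumps of size $1/K$. It is therefore tight, with continuous limits. For smooth $f$ we have $|\Theta_f|\le C_R|y|$, so by (2.3) the limits solve the stopped martingale problem. Uniqueness and non-explosion allow us to let $R\to\infty$ (Ethier and Kurtz, 1986, Section 4.6). ∎

## 3 A coupling of nearby populations

Weak convergence on bounded intervals does not control a spectral gap. The following estimate supplies what is missing.

**Proposition 3.1.** *Assume (H0). For all $t,R,\varepsilon>0$ there are $\eta>0$ and $K_0$ such that*
$$\|P^K_s(z,\cdot)-P^K_s(z',\cdot)\|\le\varepsilon$$
*whenever $s\ge t$, $K_0\le K\le\infty$, $|z|,|z'|\le R$ and $|\pi z-\pi z'|\le\eta$.*

*Proof.* The distance does not increase with $s$. The case $K=\infty$ follows from the finite case by Proposition 2.2 and the lower semicontinuity of total variation. By compactness, it therefore suffices to show that the distance at time $t$ tends to $0$ along lattice states with $K\to\infty$, $\pi z_K\to u$ and $\pi z'_K\to u$.

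In the first two steps we take $\beta=\delta=\alpha=0$. In a population of $k$ individuals, each then dies at rate $\gamma K$, and births occur at total rate $\gamma Kk$. A newborn receives two genes drawn independently and uniformly from the $2k$ genes present.

STEP 1. *Equal sizes.* Suppose that $|z|=|z'|$. Pair the individuals of the two populations so that only $K|z-z'|/2$ pairs have different genotypes. Mark both gene positions of each such pair. In the other pairs, order the genes so that they agree.

Let paired individuals die together. Let births occur together, using the same parental positions, and let marks be inherited. An unmarked position always carries the same allele in both populations. The populations thus coincide once the number $M$ of marks is zero, and $M_0=K|z-z'|$.

Let $0<r\le1$, and let $M^{(l)}\in\{0,1,2\}$ be the number of marks of the $l$-th pair. The generator applied to $r^M$ equals
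$$\gamma Kr^M\Big\{k\Big[\Big(1-\frac{M(1-r)}{2k}\Big)^2-1\Big]+\sum_{l=1}^k\big(r^{-M^{(l)}}-1\big)\Big\}.$$
The first term in braces is at least $-M(1-r)$, and the second is at least $M(r^{-1}-1)$. The whole expression is therefore at least $\gamma KMr^{M-1}(1-r)^2$.

Take $r(s)=1-(1+\gamma K(t-s))^{-1}$, so that $r'=-\gamma K(1-r)^2$ and $r(t)=0$. Then $r(s)^{M_s}$ is a bounded submartingale, and
$$\mathbb P(M_t>0)\le1-r(0)^{M_0}\le\frac{|z-z'|}{\gamma t}. \tag{3.1}$$

STEP 2. *Different sizes.* The number of individuals is a critical linear birth-and-death process, which survives until $t$ with probability at most $|z|/(\gamma t)$. This settles the case $u=0$.

If $u\ne0$, run the populations independently until their sizes meet, and use common birth and death times afterwards. Two independent sizes converge to independent Feller diffusions started from $|u|$, whose difference takes both signs immediately. The discrete sizes move by $1/K$, one at a time, so their meeting time tends to $0$ in probability.

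Choose $s_K\to0$ so slowly that $Ks_K\to\infty$ and that the sizes have met by time $s_K$ with probability tending to one. By Proposition 2.2, both populations at time $s_K$ converge in probability to $H(u)$. We conclude by applying (3.1) from time $s_K$.

STEP 3. *General parameters.* Stop the process at the first time $\tau$ at which $n\ge|u|+1$. Before $\tau$, each rate $\ell$ and the corresponding rate $\ell^0$ for $\beta=\delta=\alpha=0$ satisfy $|\ell-\ell^0|\le C\ell^0/K$, and $\sum\ell^0\le CK^2$. The relative entropy of the two stopped path laws on $[0,s]$ is
$$\mathbb E\int_0^{s\wedge\tau}\sum\Big(\ell\log\frac{\ell}{\ell^0}-\ell+\ell^0\Big)\le\mathbb E\int_0^{s\wedge\tau}\sum\frac{(\ell-\ell^0)^2}{\ell^0}\le Cs.$$
For the rates $\ell^0$, Doob's inequality gives $\mathbb P(\tau\le s)\le Cs$. By Pinsker's inequality, the laws of the two models at a time $s\le1$ thus differ by at most $C\sqrt s$. Step 2 then gives, for every $s\le t\wedge1$,
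$$\limsup_K\|P^K_t(z_K,\cdot)-P^K_t(z_K',\cdot)\|\le C\sqrt s.$$
It remains to let $s\to0$. ∎

Let $\mathcal C$ be the set of bounded functions on $S$ whose restriction to each face is continuous. It contains the indicators of survival and of the presence of a given allele. We write $\mu_K\Rightarrow\mu$ if $\mu_K(f)\to\mu(f)$ for all $f\in\mathcal C$.

**Corollary 3.2.** *Assume (H0), and let $t_K\to t>0$. For $f\in\mathcal C$, $P^K_{t_K}f\to P_tf$ uniformly on bounded sets. Consequently, if $\mu_K,\mu$ are finite positive measures and $\pi\mu_K\to\pi\mu$ weakly, then $\mu_KP^K_{t_K}\Rightarrow\mu P_t$.*

*Proof.* By Proposition 3.1, $P_tf$ is a continuous function of $u$. It is thus enough to consider starting points with $\pi z_K\to u$. Proposition 2.2 gives ordinary weak convergence at time $t_K$. To extend it to $\mathcal C$, we must show that for each allele $i$
$$\lim_{\eta\to0}\limsup_K\mathbb P\big(0<(\pi Z^K_{t_K})_i<\eta\big)=0. \tag{3.2}$$

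Fix $\varepsilon>0$. By Propositions 2.2 and 3.1 and the Markov property at time $s$, there is a small $s>0$ such that
$$\|P^K_{t_K+s}(z_K,\cdot)-P^K_{t_K}(z_K,\cdot)\|\le\varepsilon\quad\text{for large }K.$$
Allele $i$ is therefore lost during $(t_K,t_K+s]$ with probability at most $\varepsilon$.

Choose $R$ with $\limsup_K\mathbb P(|Z^K_{t_K}|>R)\le\varepsilon$. Compare a state having $n\le R$ and $u_i<\eta$ with the state obtained by removing the carriers of $i$. For small $\eta$, Proposition 3.1 shows that $i$ is then lost within time $s$ with probability at least $1/2$. Hence the upper limit in (3.2) is at most $3\varepsilon$. ∎

## 4 Quasi-stationarity

### 4.1 Behavior before the first loss of an allele

For nonempty $I$, let $Q^K_{I,t}=\mathbf 1_IP^K_t\mathbf 1_I$. This is the semigroup killed on leaving $S_I$. We drop the superscript when $K=\infty$, and write $(h\otimes\nu)f=\nu(f)h$.

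**Proposition 4.1.** *Assume either (H0) and $K=\infty$, or (H1) and $K_0\le K\le\infty$ with $K_0$ large. There are $\lambda^K_I>0$, a probability $\nu^K_I$ on $S_I$, and a function $0\le h^K_I\le C\mathbf 1_I$ with $\nu_I^K(h_I^K)=1$, such that $\nu_I^K$ and $h_I^K$ are left and right eigenvectors of $Q^K_{I,t}$ for the eigenvalue $e^{-\lambda^K_It}$. For some $p<1$ independent of $K$,*
$$\big\|e^{\lambda_I^Kk}Q^K_{I,k}-h^K_I\otimes\nu^K_I\big\|\le Cp^k,\qquad k\ge1. \tag{4.1}$$
*The function $h_I$ depends only on $u$, is positive on $E_I$, and is continuous on $\overline{E_I}$. Under (H1), $\lambda^K_I\to\lambda_I$, $\nu^K_I\Rightarrow\nu_I$, and $h^K_I\to h_I$ uniformly on bounded sets.*

*Proof.* We omit $I$ and write $Q^K=Q^K_{I,1}$, acting on bounded measurable functions on $S_I$.

STEP 1. *The diffusion.* By ellipticity, $U_t$ started in $E_I$ charges every nonempty open subset of $E_I$. For $J\subset I$, the continuous function $P_{1/2}\mathbf 1_J$ is positive on $E_J$, hence on a nonempty open subset of $E_I$. Therefore
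$$P_1(z,S_J)>0\qquad\text{for }z\in S_I,\ J\subset I. \tag{4.2}$$

The operator $Q$ is compact. Indeed, if $\|f_k\|\le1$, Proposition 3.1 gives a subsequence of $P_{1/2}(\mathbf 1_If_k)$ that converges uniformly on bounded sets. By Lemma 2.1, applying $Q_{I,1/2}$ makes the convergence uniform.

Let $\varphi\ge0$ be a nonzero continuous function with compact support in $E_I$. Then $Q\varphi\ge c\varphi$, so the spectral radius $\theta$ of $Q$ is positive. By the Krein–Rutman theorem, a compact positive operator with spectral radius $\theta>0$ has a nonnegative eigenvector $h$ and a positive eigenfunctional $\nu$ for $\theta$.

The functional $\nu$ is a measure, since $f_k\downarrow0$ implies $\|Qf_k\|\to0$ by compactness. The relation $\theta\nu=\nu Q$ shows that $\pi\nu$ has full support in $E_I$. The relation $\theta h=P_1h$ on $\overline{E_I}$ shows that $h$ is continuous there and positive on $E_I$. By (4.2), $\theta<1$. We normalize so that $\nu(1)=\nu(h)=1$.

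Suppose that $Qf=\zeta f$ with $|\zeta|=\theta$ and $f\neq0$. Then $\theta|f|\le Q|f|$. Both sides are continuous in $u$ and have the same $\nu$-integral, so they are equal. Hence $f$ has constant argument and no zero, and $\zeta=\theta$. Subtracting a suitable multiple of $h$ shows that $f$ is proportional to $h$. There is no Jordan block, because $\nu(h)>0$. The spectral theory of compact operators now gives (4.1) for $K=\infty$, with $e^{-\lambda}=\theta$.

STEP 2. *Comparison of the operators.* We adapt the collectively compact approximation method of Anselone (1971), and claim that
$$\|Q^K(Q^K-Q)Q^K\|+\|Q^K(Q^K-Q)Q\|\to0. \tag{4.3}$$
Let $\|f_K\|\le1$. By Proposition 3.1 and the Arzelà–Ascoli argument, every subsequence of $Q^Kf_K$ or of $Qf_K$ has a further subsequence that converges, uniformly on bounded sets, to a function in $\mathcal C$. By Corollary 3.2 and Lemma 2.1, applying $Q^K-Q$ gives a bounded sequence that tends to $0$ uniformly on bounded sets. By Lemma 2.1 again, applying $Q^K$ makes the convergence uniform. This proves (4.3).

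A telescoping sum now gives $\|(Q^K)^{k+2}-Q^KQ^kQ^K\|\to0$ for each $k$. Consider the rank-one projections
$$\Pi^K=\frac{(Q^Kh)\otimes(\nu Q^K)}{\nu((Q^K)^2h)}.$$
Their denominators tend to $\theta^2$, so their norms are bounded. By Step 1,
$$\limsup_K\|(Q^K/\theta)^{k+2}-\Pi^K\|\le Cp^k. \tag{4.4}$$

STEP 3. *The uniform gap.* The resolvents of the $\Pi^K$ are uniformly bounded on the circle $|\zeta-1|=1/2$. Let $T$ be an operator within a small distance $\varepsilon$ of $\Pi^K$. By a Neumann series, the Riesz projection $\Pi'$ of $T$ for this circle is within $C\varepsilon$ of $\Pi^K$. Hence $\Pi'$ has rank one, and
$$T\Pi'=\zeta_0\Pi',\qquad|\zeta_0-1|\le C\varepsilon,\qquad\|T(1-\Pi')\|\le C\varepsilon .$$

Apply this to $T=(Q^K/\theta)^{k+2}$, with $k$ fixed so that $C\varepsilon\le1/4$ for large $K$. Then $\zeta_0$ is real and $\|(T/\zeta_0)^m-\Pi'\|\le3^{-m}$. Thus $\Pi'$ is a positive kernel of rank one, which we write $h^K\otimes\nu^K$. It commutes with $Q^K_{I,t}$, so $Q^K_{I,t}\Pi'=c(t)\Pi'$ with $c$ multiplicative and $0<c\le1$. Hence $c(t)=e^{-\lambda^Kt}$. This commutation argument also applies for $K=\infty$. We obtain (4.1), uniformly in $K$.

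By (4.1), $\Pi'$ does not depend on $k$. Letting $k\to\infty$ in (4.4) gives $\lambda^K\to\lambda$ and $\|h^K\otimes\nu^K-\Pi^K\|\to0$. The remaining convergences follow from Corollary 3.2. ∎

### 4.2 Behavior conditioned on non-extinction

We call a nonempty set $I$ *persistent* if $\lambda_I<\lambda_J$ for every nonempty $J\subsetneq I$. Singletons are persistent. For such an $I$, let $\mathbf 1_<=\sum_{\emptyset\ne J\subsetneq I}\mathbf 1_J$, and let $\bar\nu_I$ be the probability proportional to
$$\sum_{k\ge0}e^{\lambda_Ik}\,\nu_I(P_1\mathbf 1_<)^k. \tag{4.5}$$
The series converges because $\mathbf 1_<P_1\mathbf 1_<$ is block triangular, with spectral radius smaller than $e^{-\lambda_I}$. For the same reason, (4.5) is the only eigenmeasure of $P_1$ on $\overline{S_I}\setminus\{0\}$ with eigenvalue $e^{-\lambda_I}$ whose restriction to $S_I$ is $\nu_I$. Since $P_t$ commutes with $P_1$, we get
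$$\bar\nu_IP_t=e^{-\lambda_It}\bar\nu_I\quad\text{on }S^*.$$
Thus $\bar\nu_I$ is a quasi-stationary distribution. By (4.2), it charges every $S_J$ with $\emptyset\ne J\subset I$.

Now fix a probability $\mu$ on $S^*$. Let $\mathcal S$ be the family of nonempty sets contained in some $I$ with $\mu(S_I)>0$, and put
$$\lambda=\min_{J\in\mathcal S}\lambda_J,\qquad\mathcal M=\{J\in\mathcal S:\lambda_J=\lambda\}.$$
A *chain* is a nonempty subset $\sigma$ of $\mathcal M$ that is totally ordered by inclusion. It is *maximal* if it lies in no larger chain. Its smallest element $\min\sigma$ is then persistent. The weight of a chain is
$$w^K_\sigma(t)=e^{-\lambda(t-\lfloor t\rfloor)}\sum_{(k_J)}\exp\Big(-\sum_{J\in\sigma}k_J\lambda^K_J\Big),$$
where the outer sum runs over nonnegative integers $(k_J)_{J\in\sigma}$ with total $\lfloor t\rfloor$.

**Theorem 4.2.** *Assume (H0). There are constants $c_\sigma>0$, depending on $\mu$ and indexed by the maximal chains, with the following properties.*

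*(i) Let $d$ be the largest cardinality of a chain. Then*
$$\Big\|e^{\lambda t}t^{1-d}\,(\mu P_t)|_{S^*}-\frac1{(d-1)!}\sum_{|\sigma|=d}c_\sigma\bar\nu_{\min\sigma}\Big\|=O(1/t).$$
*The error is exponentially small if $d=1$.*

*(ii) Assume (H1). Suppose that the laws $\mu_K$ of $Z_0^K$ are carried by $\bigcup_{J\in\mathcal S}S_J$ and that $\pi\mu_K\to\pi\mu$ weakly. Then, for every $f\in\mathcal C$, as $\min(K,t)\to\infty$,*
$$\mathbb E\big[f(Z^K_t);\,Z^K_t\ne0\big]=\sum_{\sigma\text{ maximal}}c_\sigma\,w^K_\sigma(t)\,\big(\bar\nu_{\min\sigma}(f)+o(1)\big). \tag{4.6}$$

If $\mu$ charges $S_{[L]}$, the support condition in (ii) only says that $Z_0^K\ne0$.

*Proof.* All measures are restricted to $S^*$. In Steps 1–3 we consider integer times and replace $\mu_K,\mu$ by $\mu_KP^K_1,\mu P_1$. Then $\mu_K\Rightarrow\mu$ by Corollary 3.2, and $\mu$ charges every $S_J$ with $J\in\mathcal S$ by (4.2). Put $\theta=e^{-\lambda}$ and $\theta_J=e^{-\lambda^K_J}$.

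STEP 1. *Decomposition.* Let $G_J(s)=\mathbf 1_J+\sum_{k\ge1}s^kQ^K_{J,k}$. Sorting paths according to the faces they occupy at integer times gives
$$\sum_{k\ge0}s^k\mu_KP^K_k=\sum_{I_0\supsetneq\dots\supsetneq I_l}\mu_KG_{I_0}(s)\,sP^K_1\,G_{I_1}(s)\cdots sP^K_1\,G_{I_l}(s),$$
where the $I_j$ belong to $\mathcal S$. For $J\in\mathcal M$ write
$$G_J(s)=\frac{h^K_J\otimes\nu^K_J}{1-s\theta_J}+\widetilde G_J(s),$$
and for $J\notin\mathcal M$ put $\widetilde G_J=G_J$. By Proposition 4.1, the $k$-th coefficient of each $\widetilde G_J$ has norm at most $C(p\theta)^k$, for some $p<1$ and all large $K$.

Expand the products, and group the terms according to the set $\sigma$ of faces at which the pole was chosen. The $k$-th coefficient of $\prod_{J\in\sigma}(1-s\theta_J)^{-1}$ is $w^K_\sigma(k)$, so
$$\mu_KP^K_k=m^K_\emptyset(k)+\sum_{\sigma\text{ chain}}\ \sum_{j=0}^kw^K_\sigma(k-j)\,m^K_\sigma(j). \tag{4.7}$$
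After increasing $p<1$, the signed measures $m_\sigma^K(j)$ have norm at most $C(p\theta)^j$. Each is obtained from $\mu_K$ by finitely many applications of $P^K_1$, $\mathbf 1_J$ and $h^K_J\otimes\nu^K_J$, and by linear combinations with convergent coefficients. These operations preserve convergence, so $m^K_\sigma(j)\Rightarrow m^\infty_\sigma(j)$.

STEP 2. *The weights.* We claim that, as $\min(K,k)\to\infty$,
$$\frac{w^K_\sigma(k-j)}{w^K_\sigma(k)}\to\theta^{-j}\quad\text{for fixed }j,\qquad\qquad\frac{w^K_\sigma(k)}{w^K_{\sigma'}(k)}\to0\quad\text{if }\sigma\subsetneq\sigma'. \tag{4.8}$$
The first limit is clear for singletons. Suppose that it holds for $\sigma$, and let $\sigma'=\sigma\cup\{J\}$. We have
$$w^K_{\sigma'}(k)=\sum_{j=0}^k\theta_J^j\,w^K_\sigma(k-j)=w^K_\sigma(k)+\theta_Jw^K_{\sigma'}(k-1).$$
Each fixed term of the sum is equivalent to $w^K_\sigma(k)$, which gives the second limit. The last expression then gives the first limit for $\sigma'$. The claim follows by induction.

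We also have $w^K_\sigma(k-j)\le\theta_J^{-j}w^K_\sigma(k)$ for $J\in\sigma$. By dominated convergence, the term of $\sigma$ in (4.7), evaluated at $f$, equals
$$w^K_\sigma(k)\big(M_\sigma(f)+o(1)\big),\qquad M_\sigma=\sum_{j\ge0}\theta^{-j}m^\infty_\sigma(j).$$
By (4.8), non-maximal chains are absorbed in the errors of maximal ones. So is $m_\emptyset^K(k)$.

STEP 3. *Maximal chains.* Let $\sigma$ be maximal and $J=\min\sigma$. A sequence $I_0\supsetneq\dots\supsetneq I_l$ that contains $\sigma$ contains no other element of $\mathcal M$. Hence $M_\sigma$ is a sum of products of positive kernels, evaluated at $s=1/\theta$. The factors up to and including $h_J$ sum to a number. This number is positive, by (4.2) applied to the sequence $\sigma$ itself. The remaining factors sum to (4.5). Thus $M_\sigma=c'_\sigma\bar\nu_J$ with $c'_\sigma>0$, which proves (ii) at integer times.

For $K=\infty$ we have $w_\sigma(k)=\binom{k+|\sigma|-1}{|\sigma|-1}\theta^k$. Inserting this in (4.7) gives (i) at integer times, in total variation and using only (H0). If $d=1$, the error consists of $m_\emptyset(k)$ and of tails of geometrically convergent series.

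STEP 4. *Real times.* Return to the original initial laws and write $t=1+k+s$, with $k$ an integer and $s\in[1,2)$. It suffices to consider sequences along which $s$ and the normalized weights $w_\sigma^K(k)/\sum_{\sigma'} w_{\sigma'}^K(k)$ converge. Apply $P^K_s$ to the result at time $1+k$, and use Corollary 3.2, the relation $\bar\nu_JP_s=e^{-\lambda s}\bar\nu_J$ and (4.8). This gives (ii) with $c_\sigma=e^\lambda c'_\sigma$. For (i), we use instead that $P_s$ is a contraction. ∎

**Corollary 4.3.** *Assume (H0). The diffusion has a Yaglom limit in total variation from every initial law. Its quasi-stationary distributions are exactly the convex combinations of measures $\bar\nu_I$ whose sets $I$ are persistent and have the same rate $\lambda_I$.*

*If $\mu(S_{[L]})>0$, then all $L$ alleles coexist with positive probability in the Yaglom limit if and only if $[L]$ is persistent. In that case the limit is $\bar\nu_{[L]}$ and the convergence is exponential.*

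*Proof.* A quasi-stationary distribution is its own Yaglom limit, so everything follows from Theorem 4.2(i) and (4.5). ∎

## 5 Time range of the conditioned diffusion approximation

By (4.6), the finite population differs asymptotically from the diffusion only through the rates $\lambda_J^K$. We now compare these rates.

**Theorem 5.1.** *Under (H1), $|\lambda^K_I-\lambda_I|\le C/K$ for every nonempty $I$.*

*Proof.* Discarding the other alleles, we may assume that $I=[L]$, and we omit this index. Since $\nu^K=e^{\lambda^K}\nu^KQ^K$, Lemma 2.1 bounds every moment of $\nu^K$ uniformly in $K$. For $f$ of polynomial growth that vanishes outside $S_{[L]}$, Dynkin's formula gives
$$\nu^K(\mathcal L^Kf)=-\lambda^K\nu^K(f). \tag{5.1}$$
By Lemma A.1 of the appendix, $h$ is smooth away from $0$ and $\mathcal Lh=-\lambda h$. For $j\le4$ and some $q$, the same lemma gives
$$|D^jh|\le C(1+n)^q\quad\text{if }L=1,\qquad|D^jh|\le Cn^{3/2-j}(1+n)^q\quad\text{if }L\ge2. \tag{5.2}$$

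STEP 1. *One allele.* A fourth-order Taylor expansion gives, after increasing $q$,
$$\mathcal L^Kh=-\lambda h+\frac{n(\beta+\delta+\alpha n)}{2K}h''+O\big(K^{-2}(1+n)^q\big).$$
By (5.1) and Proposition 4.1,
$$K(\lambda^K-\lambda)\to-\tfrac12\,\nu\big(n(\beta+\delta+\alpha n)h''\big). \tag{5.3}$$

STEP 2. *A negative moment.* From now on $L\ge2$. We write $O_*$ for a quantity bounded by $Cn^{-1/2}(1+n)^q$ for some $q$. The total birth and death rates both equal $\gamma K^2n+O(Kn(1+n))$. Hence, for $n\ge1/K$,
$$\mathcal L^K\sqrt n\le-cn^{-1/2}+C\sqrt n\,(1+n).$$
On $S_{[L]}$, the same upper bound holds for $\mathcal L^K(\sqrt n\,\mathbf 1_{[L]})$. By (5.1), $\nu^K(n^{-1/2})\le C$. Therefore $\nu^K(O_*)=O(1)$.

STEP 3. *A corrected eigenfunction.* We remove the fast variable with a perturbed test function. Write $\Theta_h=\Theta^{(1)}+\Theta^{(2)}$, where
$$\Theta^{(1)}=\sum_gy_g\Big[\frac\gamma2\partial_g^2h-\big(\delta_g+(\alpha H)_g\big)\partial_gh\Big]-\sum_gH_g(\alpha y)_g\,\partial_gh,\qquad\Theta^{(2)}=-\sum_gy_g(\alpha y)_g\,\partial_gh .$$
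Set $\psi=(\Theta^{(1)}+\Theta^{(2)}/2)/\gamma$ and $\psi(0)=0$. The vector field $y\cdot\nabla$ leaves $u$ unchanged and acts as the Euler operator on $y$. Thus $\gamma\,y\cdot\nabla\psi=\Theta_h$.

The function $\psi$ vanishes when some allele $i$ is absent. Indeed, $y_g=H_g=0$ if $g$ contains $i$. If $g$ does not contain $i$, then $\partial_g$ is tangent to $\{u_i=0\}$, where $h=0$.

The functions $y$ and $H$ are homogeneous of degree one and smooth away from $0$. So (5.2) gives $|D^j\psi|\le Cn^{1/2-j}(1+n)^q$ for $j\le2$. For $n\ge2/K$, (2.2) and (2.3) then yield
$$\mathcal L^K\psi=-K\Theta_h+O_*,\qquad\mathcal L^Kh=-\lambda h+\Theta_h+O_*/K .$$
These relations also hold for $n=1/K$. The total jump rate is then $O(K)$, so every term of the first is $O(K^{1/2})$ and every term of the second is $O(K^{-1/2})$.

Hence $f_K=h+\psi/K$ satisfies $\mathcal L^Kf_K=-\lambda f_K+O_*/K$. By (5.1) and Step 2,
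$$(\lambda^K-\lambda)\,\nu^K(f_K)=O(1/K).$$
Finally $\nu^K(f_K)\to\nu(h)=1$. ∎

**Theorem 5.2.** *Assume (H1), and let the initial laws $\mu_K,\mu$ be as in Theorem 4.2(ii). Fix $t_0>0$ and $f\in\mathcal C$, and put*
$$\Delta_K(t)=\big|\mathbb E[f(Z^K_t)\mid Z^K_t\ne0]-\mathbb E[f(Z_t)\mid Z_t\ne0]\big| .$$

*(i) For every sequence $T_K=o(K)$,*
$$\sup_{t_0\le t\le T_K}\left(\Delta_K(t)+\left|\frac{\mathbb P(Z^K_t\ne0)}{\mathbb P(Z_t\ne0)}-1\right|\right)\to0 .$$

*(ii) Suppose that $\mathcal M$ has only one minimal element, or that for each large $K$ the rates $\lambda^K_J$, $J\in\mathcal M$, are equal. Then $\sup_{t\ge t_0}\Delta_K(t)\to0$.*

*(iii) In all cases, every sequence with $\min(K,t)\to\infty$ has a subsequence along which the conditioned law of $Z^K_t$ converges, in the sense of $\Rightarrow$, to a quasi-stationary distribution of the diffusion with rate $\lambda$.*

*Proof.* It suffices to consider sequences $t_K$ that converge in $[t_0,\infty]$. If the limit is finite, Corollary 3.2 applies. Otherwise we use (4.6), which also holds for $K=\infty$ by Theorem 4.2(i).

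By Theorem 5.1, $w^K_\sigma(t)/w^\infty_\sigma(t)=e^{O(t/K)}$, which proves (i). In the first case of (ii), all maximal chains have the same smallest element. In the second case, the ratios $w^K_\sigma/w^K_{\sigma'}$ do not depend on $K$. For (iii), take a subsequence along which the normalized weights converge. ∎

For two alleles that are both initially present, (ii) applies to all parameters except possibly those with $\lambda_{\{1\}}=\lambda_{\{2\}}\le\lambda_{\{1,2\}}$. Note that we obtain a speed in $K$ for the decay rates, but not for the conditioned laws themselves.

## 6 Coexistence and optimality

We first show that a set of alleles is not persistent if one of its homozygous populations grows at least as fast as any mixture.

**Proposition 6.1.** *Assume (H0), and let $|I|\ge2$. If some $i\in I$ satisfies $\bar\rho(u)\le\bar\rho(|u|e_i)$ on $\overline{E_I}\setminus\{0\}$, then $\lambda_I>\lambda_{\{i\}}$.*

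*In the neutral case, where $\alpha_{g'g}$ and $\beta_g-\delta_g$ do not depend on the genotypes, the Yaglom limit from $u=nx$ is $\sum_ix_i\nu_{\{i\}}$.*

*Proof.* Let $h(n)=h_{\{i\}}(ne_i)$. By (4.1) and the comparison theorem for one-dimensional diffusions, $h$ is nondecreasing. Hence $\varphi(u)=h(|u|)$ satisfies $\mathcal L\varphi\le-\lambda_{\{i\}}\varphi$ on $\overline{E_I}$. Together with (4.2), this gives
$$e^{-\lambda_I}\nu_I(\varphi)<\nu_I(P_1\varphi)\le e^{-\lambda_{\{i\}}}\nu_I(\varphi).$$

In the neutral case, $\mathcal M$ therefore consists of the singletons of $\mathcal S$. By (2.1), $x_ih(n)$ is a bounded eigenfunction of $\mathcal L$ for $-\lambda$. Integrating it in Theorem 4.2(i) gives $c_{\{\{i\}\}}=x_ih(n)$. ∎

The Yaglom limit can thus depend on the polymorphic starting point, contrary to the statement of Theorem 4.9(ii) in the arXiv version of Coron (2013). The proposition also shows that, under equal competition, coexistence requires a heterozygote that grows faster than every homozygote. The next result goes in the other direction.

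**Proposition 6.2.** *Assume (H0), $L=2$ and $\alpha$ symmetric. Let*
$$\Phi(u)=(\beta-\delta)\cdot H(u)-\tfrac12H(u)\cdot\alpha H(u),\qquad\Phi_0=\max_{u_1u_2=0}\Phi .$$
*If $\max\Phi>2\Phi_0$, then $\{1,2\}$ is persistent for all sufficiently small $\gamma$.*

*Proof.* By (2.1), $\mathcal L$ is symmetric on $E_{\{1,2\}}$ for the measure $dm=e^{\Phi/\gamma}\,dn\,dx_1/(nx_1x_2)$. Since $h_{\{1,2\}}$ is a positive eigenfunction, every $f\in C^\infty_c(E_{\{1,2\}})$ satisfies
$$\lambda_{\{1,2\}}\int f^2\,dm\le-\int f\mathcal Lf\,dm=\gamma\int\Big(n(\partial_nf)^2+\frac{x_1x_2}{2n}(\partial_{x_1}f)^2\Big)dm .$$
Take for $f$ a smooth function of $\Phi$, equal to $0$ where $\Phi\le\Phi_0+\varepsilon$ and to $1$ where $\Phi\ge\Phi_0+2\varepsilon$. For $\gamma\le1$ this gives
$$\lambda_{\{1,2\}}\le C_\varepsilon\, e^{-(\max\Phi-\Phi_0-3\varepsilon)/\gamma}.$$

On the other hand, $1/\lambda_{\{i\}}$ is the mean extinction time from $\nu_{\{i\}}$. With $\phi(s)=\Phi(se_i)$, the one-dimensional Green formula gives
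$$\frac1{\lambda_{\{i\}}}\le\int_0^\infty\frac1{\gamma s}\int_0^se^{(\phi(s)-\phi(r))/\gamma}\,dr\,ds\le\frac C\gamma\,e^{\Phi_0/\gamma}.$$
Here we used $\phi(s)-\phi(r)\le\phi(s-r)\le\Phi_0$, and $\phi(s)-\phi(r)\le-cs(s-r)$ for large $s$. For small $\varepsilon$, the two bounds prove the claim. ∎

In the overdominance example simulated by Coron (2013), $\Phi_0=5$ and $\max\Phi\ge45$. In her example of separate niches, $\Phi_0=5$ and $\max\Phi\ge40/3$. For small $\gamma$, the alleles therefore coexist in both cases. By Theorem 5.2(ii), the same holds for the finite population, uniformly in time. The limiting probability of coexistence is strictly less than one, because $\bar\nu_{\{1,2\}}$ charges both axes.

Finally we show that Theorems 5.1 and 5.2(i) cannot be improved, and that Theorem 5.2(ii) needs a hypothesis.

**Proposition 6.3.** *Let $L=2$, $\alpha_{g'g}=\alpha>0$, and let $\beta_g-\delta_g$ be constant, with $\beta_{22}>\beta_{11}$. Suppose that $\pi Z^K_0\to nx$ with $nx_1x_2>0$. Then $K(\lambda^K_{\{2\}}-\lambda^K_{\{1\}})$ converges to some $\kappa>0$, and for every $s>0$,*
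$$\mathbb P\big(Z^K_{sK}\in S_{\{1\}}\mid Z^K_{sK}\ne0\big)\to\frac{x_1}{x_1+x_2e^{-\kappa s}} .$$
*The corresponding probability for the diffusion tends to $x_1$.*

*Proof.* The diffusion is neutral, so both axes have the same $\lambda$, $h$ and $\nu$. By (5.3), the limit exists and $\kappa=-(\beta_{22}-\beta_{11})\,\nu(nh'')$. Differentiating $\mathcal Lh=-\lambda h$ gives
$$(\mathcal L+\lambda)(nh')=\gamma nh''+\alpha n^2h' .$$
The left side has zero $\nu$-integral, by Itô's formula and (5.2). Hence
$$\kappa=(\beta_{22}-\beta_{11})\,\frac\alpha\gamma\,\nu(n^2h').$$
This is positive, because $h$ is nondecreasing and not constant, and $\nu$ has full support. The rest follows from (4.6) and Proposition 6.1. ∎

In this example the diffusion does not distinguish the two alleles. On the time scale $K$, conditioning on survival nevertheless selects the allele whose homozygotes have the slower turnover.

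## Appendix A. Regularity of the eigenfunction

Boundary regularity for operators of Wright–Fisher type is studied in general by Epstein and Mazzeo (2013). We need bounds that are explicit in $n$, and derive them from the classical polynomial eigenfunctions of $A$ (Griffiths, 1979).

**Lemma A.1.** *Assume (H0), and let $h=h_{[L]}$ and $\lambda=\lambda_{[L]}$. Then $h$ is smooth on $\mathbb R_+^L\setminus\{0\}$, satisfies $\mathcal Lh=-\lambda h$, and obeys (5.2).*

*Proof.* The process $e^{\lambda t}h(U_t)$ is a martingale. By interior elliptic regularity, $h$ is a smooth solution of $\mathcal Lh=-\lambda h$ in the open orthant. With $\xi=\log n$ and $\mathcal D=\partial_\xi^2+\frac12A-1$, the equation reads
$$\mathcal Dh=\partial_\xi h-h-\frac n\gamma\big(\bar\rho\,\partial_\xi+B+\lambda\big)h. \tag{A.1}$$
Let $\Sigma$ be the simplex of proportions and $\varpi=x_1\cdots x_L$.

STEP 1. *Weak form.* Equation (A.1) holds, without boundary terms, against test functions $\chi(\xi)p(x)$ with $\chi\in C_c^\infty(\mathbb R)$ and $p$ a polynomial. To see this, multiply the test function by $\prod_i\zeta(x_i/\varepsilon)$, where $\zeta$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. We have $a_{ii}=O(x_i)$, and $a_{ij}=O(x_ix_j)$ for $i\ne j$. The terms containing derivatives of the cutoff are therefore $O(1/\varepsilon)$. They are supported on a set of measure $O(\varepsilon)$, on which $h\to0$ uniformly by Proposition 4.1. So they vanish in the limit.

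STEP 2. *A Sobolev scale.* Let $V_m$ be the space of orthogonal polynomials of degree $m$ in $L^2(\Sigma,\varpi\,dx)$, whose norm we denote by $\|\cdot\|_\varpi$. The formal adjoint of $A$ for Lebesgue measure is
$$A^*p=\varpi^{-1}A(\varpi p)=Ap+2\sum_i(1-Lx_i)\partial_{x_i}p-L(L-1)p .$$
It is symmetric in $L^2(\varpi\,dx)$ and does not raise degrees. Its action on leading terms shows that it equals $-(m+L)(m+L-1)$ on $V_m$. Integration by parts then gives
$$\int\sum_{i,j}a_{ij}\,\partial_ip\,\partial_jp\;\varpi\,dx=m(m+2L-1)\|p\|^2_\varpi,\qquad p\in V_m .$$

Write $B=B_0+nB_1$. By the Cauchy–Schwarz inequality for the matrix $(a_{ij})$, we have $\|B_kp\|_\varpi\le Cm\|p\|_\varpi$ on $V_m$. The adjoints of $B_k$, for $dx$ and for $\varpi\,dx$, are both equal to $-B_k$ plus multiplication by a polynomial. All these operators raise degrees by a bounded amount. By orthogonality, they map $V_m$ into the sum of the $V_{m'}$ with $|m'-m|\le C$, with norm at most $C(1+m)$. Multiplication by a polynomial has the same property, with bounded norm.

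For a function $v(\xi,x)$, define $v_m(\xi)\in V_m$ by $\langle v_m(\xi),p\rangle_\varpi=\int v(\xi,x)p(x)\,dx$ for $p\in V_m$. Differential operators act on these coefficients by transposition. For $s\in\mathbb Z$, set
$$\|v\|_s^2=\sum_m\int(1+\omega^2+m^2)^s\,\|\widehat v_m(\omega)\|^2_\varpi\,d\omega ,$$
where the Fourier transform is taken in $\xi$. On this scale, $\partial_\xi$ and $B_k$ have order one. Multiplication by a polynomial in $x$, or by a function in $C_c^\infty(\mathbb R)$, has order zero. Since $\mathcal D$ is diagonal, $\|v\|_{s+2}\le C\|\mathcal Dv\|_s$.

STEP 3. *Derivative bounds.* Let $\chi,\tilde\chi$ be translates of fixed cutoffs, supported in $[\xi_0-1,\xi_0+1]$, with $\tilde\chi=1$ near the support of $\chi$. By (A.1) and Step 1, $\mathcal D(\chi h)$ is the image of $\tilde\chi h$ under an operator of order one and norm $O((1+e^{\xi_0})^2)$. Hence
$$\|\chi h\|_{s+1}\le C_s(1+e^{\xi_0})^2\,\|\tilde\chi h\|_s . \tag{A.2}$$

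Markov's inequality $\|\nabla p\|_\infty\le Cm^2\|p\|_\infty$, for polynomials of degree $m$ on $\Sigma$, implies that $\|p\|_{C^j}\le C_j(1+m)^{c_j}\|p\|_\varpi$ on $V_m$. This has two consequences. For sufficiently negative $s$, $\|\tilde\chi h\|_s\le C\sup|\tilde\chi h|$. For sufficiently large $s$, the series $\chi h/\varpi=\sum_m(\chi h)_m$ converges in $C^j$, with norm at most $C\|\chi h\|_s$.

Iterating (A.2) with nested cutoffs shows that $h/\varpi$ is smooth up to the boundary of $\Sigma$. Returning to the variable $u$, we get
$$|D^jh(u)|\le C_j\,n^{-j}(1+n)^{q_j}\sup\{h(u'):\ n/e\le|u'|\le en\}. \tag{A.3}$$
This includes the case $L=1$, in which $\Sigma$ is a point.

STEP 4. *Small populations.* If $L=1$, then $0$ is a regular singular point of the differential equation, with exponents $0$ and $1$. Since $h(0)=0$, the function $h$ is given by a convergent power series near $0$. Together with (A.3), this proves (5.2).

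If $L\ge2$, let $\varphi=n^{3/2}\varpi$ and $\varphi_0=1+\sqrt n$. By (2.1),
$$\mathcal L\varphi=\frac\gamma n\Big(\frac34-\frac{L(L-1)}2+O(n)\Big)\varphi,\qquad\mathcal L\varphi_0=-\frac{\gamma}{4\sqrt n}+O(\sqrt n).$$
So there is $n_0>0$ such that $(\mathcal L+\lambda)\varphi\le0$ and $(\mathcal L+\lambda)\varphi_0<0$ for $0<n\le n_0$. By Step 3, $h\le C\varphi$ on $\{n=n_0\}$.

Suppose that $h/(C\varphi+\varepsilon\varphi_0)$ has a maximum $M>1$ on $\{n\le n_0\}$. It is attained in the interior, because $h$ vanishes on the boundary of the orthant. At that point, $h-M(C\varphi+\varepsilon\varphi_0)$ has a local maximum equal to $0$, while its image under $\mathcal L+\lambda$ is positive. This is impossible. Letting $\varepsilon\to0$ gives $h\le Cn^{3/2}$, and (5.2) follows from (A.3). ∎
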